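\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thmx}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\ul}{\underline}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Dg}{\mathcal D}
\newcommand{\Li}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\Gb}{\overline G}
\newcommand{\la}{\langle\lambda\rangle}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Superpotentials of Weak Bounding Cochains for Arbitrary Total Inner Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giterman and Solomon proved that the superpotential of a total inner product is gauge invariant on weak bounding cochains, provided the total inner product is unital. We extend their theorem to all total inner products. After a canonical correction, the superpotential is invariant up to an explicit term that does not depend on the bounding cochain. Examples show that neither the correction nor this term can be omitted.

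They also proved the relation $\partial_t\Omega=c\,\partial_t\Theta$ between the superpotential and the $\infty$-modulus for strongly unital inner products with no higher components, and anticipated a generalization to total inner products. We prove that the same relation holds for every strongly unital total inner product, with an explicit pre-$\infty$-trace. For the corrected superpotential and a corrected modulus, it holds with no hypothesis on the total inner product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Genus zero open Gromov--Witten invariants are obtained by evaluating a superpotential on a bounding cochain of a cyclic $A_\infty$-algebra \cite{Fu,ST1}. Cho and Lee \cite{CL} extended the superpotential to inner products that are cyclic up to homotopy but strictly closed. Giterman and Solomon \cite{GS} relaxed closedness as well, arriving at the notion of a total inner product.

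Lagrangians with non-zero Maslov class require weak bounding cochains, whose curvature is a multiple $c\cdot e$ of the unit. Two results of \cite{GS} about them carry restrictions. Gauge invariance \cite[Theorem 1]{GS} is proved when the total inner product is unital. This is a strict chain-level condition, which a coboundary can destroy. The relation $\partial_t\Omega=c\,\partial_t\Theta$, whose cyclic case enters the open WDVV equations \cite{ST2}, is proved when the inner product is strongly unital and its higher components vanish \cite[Theorem 5]{GS}. A generalization to total inner products is expected there to be relevant to topological recursion relations.

We address both restrictions. A weak bounding cochain becomes a strong one when $c\cdot e$ is subtracted from the curvature of the algebra. We construct an isomorphism that transports any total inner product along such a shift. The result is a \textbf{deformed superpotential} $\Omega(b,\lambda)$, whose value and first derivative at $\lambda=c$ have good invariance properties for every total inner product. For the second restriction, we expand $\partial_t\Omega$ as a series in $c$ and absorb the powers of $c$ into a single trace.

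Apart from \cite{GS}, the closest work is that of Haney \cite{Ha}, who proves gauge invariance and a wall-crossing formula for strictly closed inner products that come from normalized cyclic cocycles. Sela and Solomon \cite{SS} use a version of the modulus for traces that are only cohomologically unital, and Amorim and Tu \cite{AT} study when a Calabi--Yau structure can be made unital. It is well known that the \emph{normalized} Hochschild complex does not change when a constant is added to the curvature; see for example \cite{PP}. Our isomorphism is a substitute for this fact on unnormalized forms.

\subsection{Statement of Main Results}
Let $\A=(A,\mu,e)$ be a unital Banach $A_\infty$-algebra over a differential graded-commutative Banach algebra $(R,d)$. For $c\in R^2$ with $dc=0$ and $\|c\|<1$, the set $MC(\A,c)$ of \textbf{weak bounding cochains} consists of those $b\in A^0$ with $\|b\|<1$ and $\sum_k\mu_k(b,\dots,b)=ce$. They are called \textbf{strong} when $c=0$.

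An $n$-dimensional total inner product is a chain map $\phi\colon\E^+(\A)\to R$ of degree $4-n$ on the extended total complex. It is unital if it vanishes on a certain subcomplex $\ul\Dg$, and strongly unital if it also vanishes on the subcomplex $\Dg$ of degenerate forms. The superpotential is $\Omega(b)=\phi(G(b))$, where $G(b)$ is the cyclic Chern--Simons form. Section \ref{sec:prelim} recalls these definitions. All algebras, morphisms and pseudoisotopies below are unital, but \emph{total inner products are arbitrary unless stated otherwise}.

\subsubsection{The Deformed Superpotential and its Properties}
Let $\lambda$ be a variable of degree two. An \textbf{evaluation} is a homogeneous operation on power series $Y(\lambda)$ given by a finite sum
\[
\ell_c(Y)=\sum_j\Bigl(g_j(c)\,Y^{(j)}(c)+\tilde g_j(c)\,Y^{(j)}(0)\Bigr),
\]
where $g_j,\tilde g_j$ are polynomials over the ground field. It is \textbf{admissible} for $\phi$ in each of the following cases:
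\begin{itemize}
\item[(a)] it involves only $Y(c)$ and $Y'(c)$;
\item[(b)] it involves only $Y(0)$, $Y(c)$ and $Y'(c)$, and $\phi$ is unital;
\item[(c)] $\phi$ is strongly unital.
\end{itemize}
We construct a series $\Omega(b,\lambda)$ with $\Omega(b,0)=\Omega(b)$. We also attach a series $p_\A(\lambda)$ to each algebra with total inner product, and a series $p_f(\lambda)$ to each morphism. These two series do not involve $b$ and vanish at $\lambda=0$. Moreover, $p_f=0$ when $f_0(1)=0$. For $b\in MC(\A,c)$, put $\Omega^\ell(b)=\ell_c(\Omega(b,\cdot))$.

\begin{thmx}[Properties of the Deformed Superpotential]\label{thm:main}
Let $\ell$ be admissible for the total inner products involved.
\begin{enumerate}
\item If $f\colon\A\to\B$ is a morphism of algebras with total inner products, $\B$ is defined over $S$, and $b\in MC(\A,c)$, then
\[
f_{\rm base}\bigl(\Omega^\ell(b)\bigr)\equiv\Omega^\ell(f_\star b)+\ell_{f_{\rm base}(c)}(p_f)\mod dS.
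\]
\item If $b\in MC(\A,c)$, then $d\,\Omega^\ell(b)=\ell_c(p_\A)$.
\item Let $\mathfrak A$ be a pseudoisotopy between algebras $\A_0,\A_1$ with total inner products over $S$. If $b_0$ and $b_1$ are gauge equivalent through $b\in MC(\mathfrak A,c)$, then
\[
\Omega^\ell(b_1)-\Omega^\ell(b_0)\equiv W^\ell_{\mathfrak A}(c)\mod dS,
\]
where $W^\ell_{\mathfrak A}(c)$ is given by \eqref{eq:W} and does not depend on $b$.
\end{enumerate}
\end{thmx}

For unital $\phi$ and $\ell_c(Y)=Y(0)$, all the extra terms vanish, and we recover the weak bounding cochain case of \cite[Theorem 1]{GS}. For \emph{every} $\phi$, the theorem applies to the \textbf{corrected superpotential} and the \textbf{corrected modulus},
\[
\widehat\Omega(b)=\Omega(b,c)-c\,\partial_\lambda\Omega(b,c),\qquad
\widehat\Theta(b)=-\partial_\lambda\Omega(b,c).
\]
The difference $\widehat\Omega(b)-\Omega(b)$ is divisible by $c^2$. In the setting of \cite[Theorem 5]{GS}, the two functions are the usual superpotential and pre-$\infty$-modulus (Remark \ref{rem:classical}). In general, they are gauge invariant within a fixed algebra, and their differences at two bounding cochains with the same $c$ are invariant under all pseudoisotopies (Corollary \ref{cor:diff}).

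One would like to delete the unitality hypothesis from \cite[Theorem 1]{GS} and change nothing else. The next result shows that this is impossible, even if the superpotential is redefined.

\begin{thmx}[Sharpness]\label{thm:sharp}
Fix $n\in\mathbb Z$.
\begin{enumerate}
\item If $\ell$ is not of type {\rm(a)}, there is an algebra with an $n$-dimensional total inner product on which $\Omega^\ell$ is not invariant under gauge equivalence through the cylinder with constant $c$. This applies in particular to $\Omega$ itself.
\item Consider rules that assign an element of $R^{3-n}$ to each algebra with an $n$-dimensional total inner product over $(R,0)$ and each weak bounding cochain. No such rule commutes with scalar extension, is gauge invariant along all pseudoisotopies, and agrees with $\Omega$ on strong bounding cochains.
\end{enumerate}
\end{thmx}

\subsubsection{The Deformed Cyclic Chern--Simons Form}
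The series $\Omega(b,\lambda)$ is the value of $\phi$ on a series $G(b,\lambda)$ with coefficients in $\E^+(\A)$ and $G(b,0)=G(b)$. Theorem \ref{thm:main} follows from a chain-level statement.

\begin{thmx}[Properties of the Deformed Form]\label{thm:chain}
There are series $P_\A$ and $P_f$, which vanish at $\lambda=0$ and do not involve $b$, such that for each $b\in MC(\A,c)$ and each morphism $f\colon\A\to\B$,
\begin{align*}
DG(b,\lambda)&=P_\A+(\lambda-c)^2(Z+\lambda Z'),\\
f_*G(b,\lambda)&\equiv G(f_\star b,\lambda)+P_f+\lambda\bigl(\lambda-f_{\rm base}(c)\bigr)^2Z''\mod\operatorname{im}D.
\end{align*}
Here $Z$ has coefficients in $\ul\Dg$, and $Z',Z''$ have coefficients in $\Dg$. If $f_0(1)=0$, then $P_f=0$.
\end{thmx}

\subsubsection{Derivative of the Superpotential and the $\infty$-Modulus}
Now let $d=0$. A \textbf{family} is a weak bounding cochain $b(t)$, with constant $c(t)$, in the scalar extension of $\A$ to $R[[t]]$. Here $t$ is an even variable with $\|t\|<1$.

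\begin{thmx}[Derivative of the Corrected Superpotential]\label{thm:der}
For every total inner product and every family, $\partial_t\widehat\Omega(b)=c\,\partial_t\widehat\Theta(b)$.
\end{thmx}

The last theorem concerns the uncorrected superpotential. An $n$-dimensional pre-$\infty$-trace $\theta$ is a contractive cyclic cocycle of degree $1-n$. It is unital if it vanishes on words containing $e$. Its modulus is $\Theta_\theta(b)=\sum_{j\ge1}\theta(b^j)/j$. The unit is \textbf{split} if some contractive $R$-linear map $\eta\colon A\to R$ of degree one has $\eta(e)=1$. For differential forms on a Lagrangian, evaluation at a point gives such a map.

\begin{thmx}[Derivative of the Superpotential]\label{thm:trace}
Let $\phi$ be a strongly unital $n$-dimensional total inner product on $\A$.
\begin{enumerate}
\item There are unital pre-$\infty$-traces $\theta_k$ of dimension $n+2k-2$ such that for all families,
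\[
\partial_t\Omega(b)=\sum_{k\ge1}\frac{c^k}{k!}\,\partial_t\Theta_{\theta_k}(b).
\]
\item There is an $n$-dimensional pre-$\infty$-trace $\theta$ such that for all families,
\[
\partial_t\Omega(b)=c\,\partial_t\Theta_\theta(b).
\]
\item If the unit is split, $\theta$ can be chosen unital.
\end{enumerate}
If $\phi$ has no higher components, then $\theta=\theta_1$ is the trace of \cite[Theorem 5]{GS}.
\end{thmx}

We do not know whether the splitting is necessary in part (3).

\subsection{Organization}
Section \ref{sec:prelim} collects the results we quote from \cite{GS}. Section \ref{sec:shift} constructs the isomorphism that shifts the curvature. Section \ref{sec:sp} proves Theorems \ref{thm:main}--\ref{thm:der}, and Section \ref{sec:trace} proves Theorem \ref{thm:trace}.

\subsection{Conventions and Notation}
The ground field $\Bbbk$ has characteristic zero and the trivial norm. Norms are non-Archimedean, and sums and tensor products are completed. The operations $\mu_k$ are contractive of degree one, and $m=\mu_0(1)$ has norm less than one. The unit has degree $-1$ and norm at most one. It satisfies $\mu_2(e,a)=a=(-1)^{|a|+1}\mu_2(a,e)$, and all other operations with an input $e$ vanish. We write tensors as words. We put $E_b=\sum_{j\ge0}b^j$ and $\mu_\bullet=\sum_k\mu_k$, and we write $\mu$ for the coderivation of $T(A)$. A morphism $f$ may have a term $f_0(1)$ of norm less than one, and $f_\star b=f_\bullet(E_b)$. Signs follow the Koszul rule for the total degree, as in \cite[\S\S10.3--10.9]{GS}; see \cite[\S10.10]{GS} for the other convention used there.

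\section{Preliminaries}\label{sec:prelim}

This section recalls cyclic codifferential forms, total inner products and the identities satisfied by the unit.

\subsection{Cyclic Codifferential Forms}
Let $V=A\oplus\ul A$, where $|\ul a|=|a|-1$ and $\ul{ra}=(-1)^{|r|}r\ul a$. Let $\mho_k$ be the module of cyclic words in $V$ with $k$ underlined letters. The differential $q$ is the odd derivation with $q\ul a=a$ and $qa=0$.

A coderivation $\nu$ of $T(A)$ extends to a coderivation $L_\nu$ of $T(V)$. Its components send $l\,\ul a\,l'$ to $(-1)^{|\nu|+|l|}\ul{\nu_\bullet(lal')}$ and vanish on words with two or more underlines. The operator $\Li_\nu$ applies these components to all cyclic intervals of a cyclic word, including the empty ones. If $\nu$ is $R$-linear, the operator $\iota_\nu$ replaces a cyclic interval $l$ with no underline by $\ul{\nu_\bullet(l)}$, in all possible ways. By \cite[\S7.5]{GS},
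\begin{equation}\label{eq:cartan}
[q,\Li_\nu]=0,\quad [q,\iota_\nu]=\Li_\nu,\quad[\Li_\nu,\Li_{\nu'}]=\Li_{[\nu,\nu']},\quad[\iota_\nu,\Li_{\nu'}]=\iota_{[\nu,\nu']}.
\end{equation}
We write $\Li=\Li_\mu$. The triple $(V,L_\mu,e)$ is a unital Banach $A_\infty$-algebra \cite[\S\S7.3, 8.8]{GS}. Its Connes complex consists of the cyclic words of positive length, with differential $\Li$.

A morphism $f$ extends to $V$ in the same way. It acts on a cyclic word by cutting it into intervals and applying its components. The resulting maps $f_*$ are functorial and commute with $q$ and $\Li$ \cite[\S7.7]{GS}.

\subsection{Total Inner Products}
Let $\E(\A)=\bigoplus_{k\ge2}\mho_k$, with differential $D=\Li-q$, where $q$ is set to zero on $\mho_2$. For $b\in A^0$ with $\|b\|<1$, put
\[
\Gb(b)=\sum_{k\ge2}\int_0^1\ul b\,E_{sb}\bigl(\ul{\mu_\bullet(E_{sb})}\,E_{sb}\bigr)^{k-1}ds,\qquad
H(b)=-\sum_{k\ge2}\frac1k\bigl(\ul{\mu_\bullet(E_b)}\,E_b\bigr)^k,
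\]
where $s$ is a scalar parameter. By \cite[\S10.5]{GS},
\begin{align}
D\Gb(b)&=H(b)-H(0),\label{eq:DG}\\
f_*\Gb(b)&\equiv\Gb(f_\star b)-\Gb(f_0(1))\mod\operatorname{im}D.\label{eq:fG}
\end{align}
The complex $\E^+(\A)$ has one more generator $\ul1$, of degree $-1$, with $D\ul1=H(0)$ and $f_*\ul1=\ul1+\Gb(f_0(1))$. The cyclic Chern--Simons form is $G(b)=\ul1+\Gb(b)$. These complexes commute with scalar extension \cite[\S10.9]{GS}.

A total inner product is a contractive $R$-linear map $\phi\colon\E^+(\A)\to R$ of degree $4-n$ with $\phi D=(-1)^nd\phi$. Its \textbf{higher components} are its restrictions to $\mho_k$ for $k\ge3$. A morphism of algebras with total inner products must satisfy $\phi_\B(f_*y)\equiv f_{\rm base}(\phi_\A y)$ modulo $dS$ for every $y$.

A \textbf{pseudoisotopy} is an algebra $\mathfrak A$ over $\mathfrak R$ with morphisms $\ev^i\colon\mathfrak A\to\A_i$, for $i=0,1$, such that $\ev^1_{\rm base}-\ev^0_{\rm base}=dh+hd$ for some $\Bbbk$-linear $h$. When the $\A_i$ carry total inner products, so does $\mathfrak A$, and the $\ev^i$ respect them. For $b\in MC(\mathfrak A,c)$, the elements $b_i=\ev^i_\star b$ are \textbf{gauge equivalent through} $b$.

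Let $I=\Bbbk[s,ds]$ be the polynomial forms on the interval, with the trivial norm. The \textbf{cylinder} of $\A$ is the scalar extension $I\otimes\A$, with the strict evaluations at $s=0,1$. For any complex $M$, integration is a contractive homotopy $\int\colon I\otimes M\to M$ between the two evaluations.

\subsection{The Unit}
Let $\nu_e$ be the coderivation whose only component is $1\mapsto e$, and write $\Li_e$ and $\iota_e$ for its Lie derivative and contraction. They insert $e$ and $\ul e$, respectively, into a cyclic word. The coderivation $\nu_e$ squares to zero, anticommutes with $\mu$, and commutes with morphisms. By \cite[\S10.6]{GS},
\begin{equation}\label{eq:iotae}
[\iota_e,\Li]=0,\qquad[q,\iota_e^k]=k\,\iota_e^{k-1}\Li_e.
\end{equation}
The subcomplex $\ul\Dg$ is the closed span of the modules $\iota_e^k\mho_0$ for $k\ge2$. A form is \textbf{degenerate} if it lies in the closed span of words that contain the letter $e$ without an underline. Degenerate forms are preserved by $q$, $\Li$, $\iota_e$ and $f_*$ \cite[\S8.8]{GS}. Those in $\E(\A)$ make up $\Dg$.

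Let $\varepsilon\colon T(A)\to R$ be the counit and $\overline T(A)=\ker\varepsilon$. The unit axioms give
\begin{equation}\label{eq:leib}
\mu(x\,e\,y)=\mu(x)\,e\,y+(-1)^{|x|}\bigl(\varepsilon(x)y-x\,\varepsilon(y)-x\,e\,\mu(y)\bigr)
\end{equation}
for $x,y\in T(A)$. Finally, by \cite[\S8.2]{GS}, the contractive map
\[
\kappa(y)=\sum_{j\ge0}(-1)^je(me)^jy
\]
satisfies $\mu\kappa+\kappa\mu=1$ on $\overline T(A)$.

\section{Shifting the Curvature}\label{sec:shift}

In this section we compare the total complex of $\A$ with that of the algebra obtained by subtracting $\lambda e$ from the curvature. We first solve an equation in the bar complex. We then use the solution to define an isomorphism, and show that it is natural up to homotopy.

Fix $0<\varrho<1$, and set $d\lambda=0$ and $\|\lambda\|=\varrho$. Write $M\la$ for the completed scalar extension of $M$ by $\lambda$. Let $\A_\lambda$ be the unital algebra $(A\la,\mu-\lambda\nu_e,e)$ over $R\la$. It has curvature $m'=m-\lambda e$ and the same operations of positive arity as $\A$. Every morphism $\A\to\B$ is also a morphism $\A_\lambda\to\B_\lambda$.

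The coefficients of the series constructed below do not depend on $\varrho$. Whenever we substitute $\lambda=c$, we take $\varrho\ge\|c\|$.

\subsection{An Equation in the Bar Complex}
Put $z=em'e$, and for $u\in T(A)\la$ of degree two let
\[
F(u)=\lambda(ue+eu)-uzu.
\]

\begin{lm}\label{lm:u}
There is an element $u$ of degree two, divisible by $\lambda$, with $\|u\|\le\varrho$, $\varepsilon(u)=\lambda$ and $\mu(u)=F(u)$. It is preserved by morphisms with $f_0(1)=0$.
\end{lm}

\begin{proof}
The map $u\mapsto\lambda+\kappa(F(u)-\lambda m)$ preserves the ball $\|u\|\le\varrho$ and has Lipschitz constant at most $\varrho$ there. Let $u$ be its fixed point. Iterating from zero shows that $\lambda$ divides $u$, and clearly $\varepsilon(u)=\lambda$. If $f_0(1)=0$, then $f$ preserves $m$ and $f(xey)=f(x)\,e\,f(y)$. So $f$ commutes with $\kappa$ and $F$, and preserves $u$.

Set $\Delta=\mu(u)-F(u)$. Since $\mu(\lambda)=\lambda m$ and $\mu(m)=0$, we have $\Delta=-\kappa\mu F(u)$. By \eqref{eq:leib},
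\begin{align*}
\mu(ue+eu)&=\mu(u)e-e\mu(u)-uem+meu,\\
\mu(uzu)&=\mu(u)zu-uz\mu(u)-\lambda uem'+\lambda m'eu+\lambda ue(me-em)eu.
\end{align*}
The second line uses $\mu(m')=-\lambda(me-em)$. Define $\Lambda(y)=\lambda(ye-ey)-yzu+uzy$. Then
\[
\mu F(u)=\Lambda(\mu(u))-\lambda^2(uee-eeu)-\lambda ue(me-em)eu.
\]
Expanding the definitions gives
\[
\Lambda(F(u))=\lambda^2(uee-eeu)+\lambda u(ze-ez)u,\qquad ze-ez=e(me-em)e.
\]
Hence $\mu F(u)=\Lambda(\Delta)$, and $\Delta=-\kappa\Lambda(\Delta)$. As $\|\kappa\Lambda\|\le\varrho<1$, it follows that $\Delta=0$.
\end{proof}

\begin{lm}\label{lm:w}
The degree zero element $w=1+eue$ satisfies $\mu(w)-ue-eu=wm'w$.
\end{lm}

\begin{proof}
Let $v=eue$. Two applications of \eqref{eq:leib} give
\[
\mu(v)=mv+vm+ue+eu-\lambda e-e\mu(u)e.
\]
By Lemma \ref{lm:u}, $e\mu(u)e=\lambda(ve+ev)-vm'v$. Since $\mu(1)=m$, the left side of the claimed identity is $m'+m'v+vm'+vm'v$.
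\end{proof}

\subsection{The Shift Isomorphism}
For letters $x_1,\dots,x_k\in V$, define
\[
\T(x_1\cdots x_k)=x_1\,w\,x_2\,w\cdots x_k\,w.
\]
Since $w$ is even, this is well defined on cyclic words.

\begin{prop}\label{prop:T}
The map $\T\colon\E(\A_\lambda)\to\E(\A)\la$ is an isomorphism of complexes. The image of $\T-1$ lies in $\lambda\Dg\la$. If $f_0(1)=0$, then $f_*\T=\T f_*$.
\end{prop}

\begin{proof}
The statement about $\T-1$ follows from the form of $w$. As $\|\T-1\|<1$, the map $\T$ is invertible. It commutes with $q$ because $w$ is even and has no underlines.

Let $y=x_1\cdots x_k$ and $\epsilon_i=(-1)^{|x_1|+\dots+|x_i|}$. Write $y_i[a]$ for the result of replacing the $i$-th copy of $w$ in $\T y$ by $a$. Let $\Li'$ be the part of $\Li$ of positive arity. Then
\[
\T\Li_{\mu-\lambda\nu_e}y=\T\Li'y+\sum_i\epsilon_i\,y_i[wm'w].
\]
To compute $\Li\T y$, expand each $w$ as $1+eue$ and sort the intervals into three kinds.

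Non-empty intervals made only of the letters $x_i$ contribute $\T\Li'y$. Intervals inside one inserted word, including empty intervals, contribute $\sum_i\epsilon_iy_i[\mu(w)]$. Every other interval contains an outer letter $e$ of an inserted word, so only the intervals $x_ie$ and $ex_{i+1}$ contribute. The first leaves $ue$, with sign $\epsilon_{i-1}(-1)^{|x_i|+1}=-\epsilon_i$. The second leaves $eu$, with sign $\epsilon_i(-1)^{|eu|}=-\epsilon_i$. For $i=k$, the same sign comes from rotating the last $e$ to the front. Thus
\[
\Li\T y=\T\Li'y+\sum_i\epsilon_i\,y_i[\mu(w)-ue-eu],
\]
and Lemma \ref{lm:w} shows that $\T$ is a chain map.

Suppose $f_0(1)=0$. In a non-zero term of $f_*\T y$, each inserted letter $e$ is an interval by itself. Each inserted word $eue$ is therefore sent to $e\,f(u)\,e$, and the gaps inside an interval of letters $x_i$ are filled by $1$. Since $f$ preserves $u$, we obtain $f_*\T y=\T f_*y$.
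\end{proof}

\subsection{Naturality up to Homotopy}

\begin{prop}\label{prop:K}
For each morphism $f\colon\A\to\B$ there is a contractive map $K_f\colon\E(\A_\lambda)\to\lambda\Dg\la\subset\E(\B)\la$ of degree $-1$, linear over $f_{\rm base}$ and $\lambda$, with
\[
f_*\T-\T f_*=DK_f+K_fD.
\]
If $f_0(1)=0$, then $K_f=0$.
\end{prop}

\begin{proof}
For $\beta\in B^0$ with $\|\beta\|<1$, let $\chi_\beta$ be the automorphism of $T(B)$ whose components are $\beta$ in arity zero and the identity in arity one. Conjugating the $A_\infty$-structure gives an algebra $\B^\beta$ and an isomorphism $\chi_\beta\colon\B^\beta\to\B$. The element $e$ is still a unit, because $\mu_2(e,\beta)+\mu_2(\beta,e)=0$. Take $\beta=f_0(1)$. Then $f=\chi_\beta\circ g$, where $g\colon\A\to\B^\beta$ has $g_0(1)=0$.

Apply the same construction to the element $s\beta$ of the cylinder $I\otimes\B$. This gives a chain map
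\[
\Phi=(\chi_{s\beta})_*\,\T\,(\chi_{s\beta})_*^{-1}\colon I\otimes\E(\B_\lambda)\to I\otimes\E(\B)\la.
\]
Define $K(y)=\int\Phi(1\otimes y)$. The evaluations at $s=0,1$ are strict, so they commute with $\T$ by Proposition \ref{prop:T}. Therefore
\[
DK+KD=(\chi_\beta)_*\T(\chi_\beta)_*^{-1}-\T.
\]
The image of $\Phi-1$ is degenerate and divisible by $\lambda$, and $\int(1\otimes y)=0$. Hence $K$ takes values in $\lambda\Dg\la$. If $\beta=0$, then $\Phi(1\otimes y)=1\otimes\T y$ and $K=0$. Put $K_f=Kf_*$. The identity follows from $(\chi_\beta)_*\T g_*=f_*\T$.
\end{proof}

\section{The Deformed Superpotential and its Invariance}\label{sec:sp}

We now define the deformed form and prove the invariance theorems. We then give the examples showing sharpness and compute the derivative.

\subsection{The Deformed Cyclic Chern--Simons Form}
Write $\Gb_\lambda$ and $H_\lambda$ for the forms $\Gb$ and $H$ of the shifted algebra. With $\beta=f_0(1)$, define
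\begin{align*}
G(b,\lambda)&=\ul1+\T\Gb_\lambda(b), & \Omega(b,\lambda)&=\phi(G(b,\lambda)),\\
P_\A&=H(0)-\T H_\lambda(0), & p_\A&=(-1)^n\phi(P_\A),\\
P_f&=\Gb(\beta)-\T\Gb_\lambda(\beta)-K_fH_\lambda(0), & p_f&=\phi_\B(P_f).
\end{align*}
At $\lambda=0$ we have $\T=1$ and $K_f=0$. So $G(b,0)=G(b)$, and $P_\A$ and $P_f$ vanish there. Also $P_f=0$ if $\beta=0$.

\begin{proof}[Proof of Theorem \ref{thm:chain}]
The curvature of $b$ in $\A_\lambda$ is $(c-\lambda)e$. Hence $H_\lambda(b)=(\lambda-c)^2Z$, where
\[
Z=-\sum_{k\ge2}\frac{(c-\lambda)^{k-2}}{k}(\ul eE_b)^k
=-\sum_{k\ge2}\frac{(c-\lambda)^{k-2}}{k!}\,\iota_e^k\Bigl(1+\sum_{j\ge1}\frac{b^j}j\Bigr)\in\ul\Dg\la.
\]
By \eqref{eq:DG} and Proposition \ref{prop:T},
\begin{equation}\label{eq:DGl}
DG(b,\lambda)=P_\A+\T H_\lambda(b).
\end{equation}
This is the first identity, with $\lambda Z'=(\T-1)Z$.

Next apply Proposition \ref{prop:K}, together with \eqref{eq:DG} and \eqref{eq:fG} for the shifted algebras. Modulo $\operatorname{im}D$,
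\begin{align*}
f_*G(b,\lambda)&\equiv\ul1+\Gb(\beta)+\T\bigl(\Gb_\lambda(f_\star b)-\Gb_\lambda(\beta)\bigr)+K_f\bigl(H_\lambda(b)-H_\lambda(0)\bigr)\\
&=G(f_\star b,\lambda)+P_f+\bigl(\lambda-f_{\rm base}(c)\bigr)^2K_fZ.
\end{align*}
This is the second identity, with $\lambda Z''=K_fZ$.
\end{proof}

\subsection{Invariance}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $dc=0$, the operation $\ell_c$ commutes with $D$ and $\phi$. Also $f_*\ell_c=\ell_{f_{\rm base}(c)}f_*$. Apply the evaluation and then the total inner product to the identities of Theorem \ref{thm:chain}.

The terms containing $Z,Z',Z''$ disappear. In case (a), $\ell_c$ kills multiples of $(\lambda-c)^2$. In case (b), it kills multiples of $\lambda(\lambda-c)^2$, and $\phi$ kills $\ul\Dg$. In case (c), $\phi$ kills both $\ul\Dg$ and $\Dg$. Part (2) follows. So does part (1), on applying the definition of a morphism to the chain $\ell_c(G(b,\cdot))$.

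For part (3), let $c_i=\ev^i_{\rm base}(c)$. Apply part (1) to $\ev^0$ and $\ev^1$ and subtract. Using $\ev^1_{\rm base}-\ev^0_{\rm base}=dh+hd$ and part (2), we obtain the claim with
\begin{equation}\label{eq:W}
W^\ell_{\mathfrak A}(c)=h\bigl(\ell_c(p_{\mathfrak A})\bigr)+\ell_{c_0}(p_{\ev^0})-\ell_{c_1}(p_{\ev^1}).
\end{equation}
\end{proof}

\begin{cor}\label{cor:diff}
For an arbitrary total inner product, the following hold for $\widehat\Omega$ and likewise for $\widehat\Theta$.
\begin{enumerate}
\item If $b_0,b_1\in MC(\A,c)$ are gauge equivalent through an element of $MC(I\otimes\A,1\otimes c)$, then $\widehat\Omega(b_0)\equiv\widehat\Omega(b_1)$ modulo $dR$.
\item If $b,b'\in MC(\A,c)$, then $\widehat\Omega(b)-\widehat\Omega(b')$ is a cocycle. Its class is natural, is invariant under simultaneous gauge equivalence through two elements of $MC(\mathfrak A,\tilde c)$ for any pseudoisotopy $\mathfrak A$, and depends only on the cohomology class of $\phi$.
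\end{enumerate}
\end{cor}

\begin{proof}
In (1), the evaluations are strict and $h=\int$ kills $\ell_c(p_{\mathfrak A})=1\otimes\ell_c(p_\A)$. So \eqref{eq:W} vanishes. In (2), the terms of Theorem \ref{thm:main} that do not involve the bounding cochain cancel. The last assertion holds because $\ell_c(G(b,\cdot)-G(b',\cdot))$ is a cycle for $\ell$ of type (a), by Theorem \ref{thm:chain}.
\end{proof}

\begin{rem}\label{rem:classical}
Suppose $\phi$ vanishes on $\Dg$ and has no higher components. Then $\phi\T=\phi$, and
\[
\Omega(b,\lambda)=\Omega(b)-\lambda\sum_{i,j\ge0}\frac{\phi(\ul b\,b^i\,\ul e\,b^j)}{i+j+1}.
\]
The sum is the pre-$\infty$-modulus in \cite[Theorem 5(1)]{GS}, written in our sign convention. Thus $\widehat\Omega=\Omega$, and $\widehat\Theta$ is that modulus.
\end{rem}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) If $\ell_c((c-\lambda)^k)=0$ in $\Bbbk[c]$ for all $k\ge2$, Taylor expansion at $c$ shows that $\ell$ is of type (a). So choose $k\ge2$ for which this polynomial is non-zero.

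Let $R$ be the completion of $\Bbbk[a,c,r]$, with $d=0$. The variables have degrees $0$, $2$, $3-n-2k$ and norms $\frac12$, $\frac12$, $1$. Let $A$ be free on an orthonormal basis $e,x,y$ of degrees $-1,0,-1$. Its only non-zero operations are the products with $e$, together with $m=ce$ and $\mu_1(y)=x$. The element $a(sx+ds\,y)$ is a weak bounding cochain of the cylinder, with constant $c$, that joins $0$ to $ax$.

Let $\psi\colon\E^+(\A)\to R$ be $r$ times the coefficient of the cyclic word $\ul e^{\,k}x$. Then $\phi=\psi D$ is an $n$-dimensional total inner product. Since $\psi$ kills degenerate forms, \eqref{eq:DGl} gives
\[
\Omega(ax,\lambda)-\Omega(0,\lambda)=\psi\bigl(H_\lambda(ax)-H_\lambda(0)\bigr)=-(c-\lambda)^kar.
\]
The evaluation $\ell_c$ does not kill this series.

(2) Let $S$ have zero differential, and let $c\in S^2$ and $z\in S^{3-n}$ satisfy $\|c\|<1$ and $\|z\|\le1$. Let $\mathcal K(c,z)$ be the algebra $Se$ with $m=ce$, equipped with the total inner product that sends $\ul1$ to $z$ and vanishes on $\E$. It has the weak bounding cochain $0$.

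Take $r\in S^{-1-n}$ with $\|r\|\le1$, and consider the algebra $(I\otimes S)e$ with $m=ce$. Its complex $\E$ is the direct sum of $\Dg$ and the free module on the words $\ul e^{\,k}$, $k\ge2$. Moreover, $D\ul e^{\,k}\in\Dg$ and $D\ul1=-\sum_{k\ge2}c^k\ul e^{\,k}/k$. So the formulas
\[
\phi(\ul1)=z+sc^2r,\qquad\phi(\ul e^{\,2})=2(-1)^{n+1}ds\,r,\qquad\phi(\ul e^{\,k})=0\ \ (k\ge3),\qquad\phi|_\Dg=0
\]
define a total inner product. This is a pseudoisotopy from $\mathcal K(c,z)$ to $\mathcal K(c,z+c^2r)$, along which $0$ is gauge equivalent to $0$.

Suppose a rule as in the statement exists. Let $S$ be the completion of $\Bbbk[c,z]$, with $\|c\|=\frac12$ and $\|z\|=1$, and let $Q(c,z)\in S$ be the value of the rule on $\mathcal K(c,z)$ at $0$. Setting $c=0$ gives $Q(0,z)=z$. Adjoining a free variable $r$ of norm one gives $Q(c,z+c^2r)=Q(c,z)$. The coefficient of $c^2r$ is $1$ on the left and $0$ on the right, a contradiction.
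\end{proof}

\subsection{Formal Derivative}
Let $d=0$, let $b$ be a family, and write $\dot b=\partial_tb$ and $\dot c=\partial_tc$. We use the method of \cite[\S10.9]{GS} at chain level.

\begin{lm}\label{lm:der}
For every total inner product,
\[
\partial_t\Omega(b,\lambda)=\sum_{k\ge1}(c-\lambda)^k\,\phi\T\bigl(\ul{\dot b}\,E_b\,(\ul eE_b)^k\bigr).
\]
\end{lm}

\begin{proof}
Adjoin $dt$, with $\|dt\|=\|t\|$, to the ground algebra of the shifted algebra. The total differential becomes $D+dt\,\partial_t$, and the curvature of $b$ becomes $(c-\lambda)e+dt\,\dot b$. The form $\Gb$ becomes $\Gb_\lambda(b)+dt\,Y$ for some $Y$. Since $\ul{dt\,\dot b}=-dt\,\ul{\dot b}$, the coefficient of $dt$ in \eqref{eq:DG} reads
\[
\partial_t\Gb_\lambda(b)-DY=\sum_{k\ge1}(c-\lambda)^k\,\ul{\dot b}\,E_b\,(\ul eE_b)^k.
\]
Apply $\phi\T$, which kills $\operatorname{im}D$ and commutes with $\partial_t$.
\end{proof}

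\begin{proof}[Proof of Theorem \ref{thm:der}]
By Lemma \ref{lm:der}, $\partial_t\Omega(b,\lambda)$ vanishes at $\lambda=c$. The chain rule gives $\partial_t(\Omega(b,c))=-\dot c\,\widehat\Theta(b)$. Now differentiate $\widehat\Omega(b)=\Omega(b,c)+c\,\widehat\Theta(b)$.
\end{proof}

\section{Derivative of the Superpotential and the $\infty$-Modulus}\label{sec:trace}

Throughout this section $d=0$. We extract a sequence of traces from a strongly unital total inner product. We then give two ways of multiplying the derivative of a modulus by $c$. The first is always available, and the second preserves unitality when the unit is split.

\subsection{Hochschild Cochains}
Let $C=\overline T(A)$, with Hochschild differential $\delta$, rotation $\tau$, and $N=\sum_{i<j}\tau^i$ on words of length $j$. Let $X$ multiply a word by its length. Let $\Gamma$ be the inverse of $1-\tau$ on $\ker N$, extended by zero on $\operatorname{im}N$. On each length it is a rational polynomial in $\tau$, and $\Gamma(1-\tau)=1-NX^{-1}$.

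Let $\pi\colon C\to\mho_0$ be the projection, let $\sigma(l)=e\,l$, and let $\upsilon\colon C\to\mho_1$ be the isomorphism $a\,l\mapsto\ul a\,l$ of degree $-1$. By \cite[\S\S6.1, 7.3, 8.8]{GS},
\begin{equation}\label{eq:hoch}
\begin{gathered}
\delta(1-\tau)=(1-\tau)\mu,\qquad\mu N=N\delta,\qquad\delta\sigma+\sigma\mu=1-\tau,\qquad\delta e=-e\,m,\\
\pi\delta=\Li\pi,\qquad q\upsilon=\pi,\qquad\Li\upsilon=-\upsilon\delta.
\end{gathered}
\end{equation}
For $b\in MC(\A,c)$ and $x\in A$, put $\mu_1^b(x)=\mu_\bullet(E_b\,x\,E_b)$. Then
\begin{equation}\label{eq:dxE}
\delta(xE_b)=\mu_1^b(x)E_b+(-1)^{|x|}c\,xE_b\,e\,E_b.
\end{equation}
For a family, differentiating the Maurer--Cartan equation gives $\mu_1^b(\dot b)=\dot c\,e$.

A \textbf{cochain} is a homogeneous contractive $R$-linear map $C\to R$. It is \textbf{normalized} if it vanishes on words with $e$ in a position other than the first. It is \textbf{reduced} if it vanishes on all words containing $e$. Precomposition with $\delta$ preserves normalized cochains, since $\Li$ preserves degenerate forms. We abbreviate pre-$\infty$-trace to \textbf{trace}. Thus a trace is a cochain with $\theta\tau=\theta$ and $\theta\delta=0$, and it is unital when it is reduced. We also view traces as functionals on cyclic words. For a family, $\partial_t\Theta_\theta(b)=\theta(\dot bE_b)$.

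The next lemma adapts an argument of Connes \cite[Part II]{Co} to the curved case.

\begin{lm}\label{lm:connes}
Let $\alpha$ be a normalized cochain with $\alpha\delta=0$, $\alpha\sigma N=0$ and $\alpha(e)=0$. Then $\alpha\sigma\Gamma$ is reduced, and $\alpha^\natural=\alpha-\alpha\sigma\Gamma\delta$ is a unital trace. For every family, $\alpha^\natural(\dot bE_b)=\alpha(\dot bE_b)$.
\end{lm}

\begin{proof}
The cochain $\alpha\sigma\Gamma$ is reduced because $\alpha$ is normalized. By \eqref{eq:hoch}, $\alpha^\natural(e)=0$ and
\[
\alpha^\natural\sigma=\alpha\sigma-\alpha\sigma\Gamma(1-\tau)=\alpha\sigma NX^{-1}=0.
\]
Clearly $\alpha^\natural\delta=0$, so $\alpha^\natural(1-\tau)=\alpha^\natural(\delta\sigma+\sigma\mu)=0$. A cyclic cochain that kills words beginning with $e$ is reduced. The last claim holds because every term of $\delta(\dot bE_b)$ contains $e$, by \eqref{eq:dxE}.
\end{proof}

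To control convergence, fix $0<\rho<1$ with $\|m\|\le\rho^2$, and put
\[
\|\alpha\|_\rho=\sup_j\rho^j\,\bigl\|\alpha|_{\text{words of length }j}\bigr\|.
\]
Precomposition with a contractive operator that preserves length does not increase this norm. If the operator shortens words, or inserts one letter $m$ or $\ul m$, the norm is multiplied by at most $\rho$. Hence precomposition with $\delta$, $\mu$ or $\iota_\mu$ does not increase it.

If $\gamma_k$ are traces of the same degree with $\|\gamma_k\|_\rho\to0$, then $\sum_k\gamma_k$ converges on words of each length. Since the $\gamma_k$ are contractive, it converges pointwise on $C$ to a trace. The limit is unital if the $\gamma_k$ are.

\subsection{Total Inner Products to Pre-$\infty$-Traces}

\begin{prop}\label{prop:series}
Let $\phi$ be strongly unital. For $k\ge1$, the cochain $\alpha_k=\phi\,\iota_e^k\,\upsilon$ satisfies the hypotheses of Lemma \ref{lm:connes}. The unital traces $\theta_k=\alpha_k^\natural$ have degree $3-n-2k$, and for every family
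\[
\partial_t\Omega(b)=\sum_{k\ge1}\frac{c^k}{k!}\,\theta_k(\dot bE_b).
\]
\end{prop}

\begin{proof}
The cochain $\alpha_k$ is normalized because $\phi$ kills $\Dg$. We have $\upsilon\sigma N=\iota_e\pi$ and $\upsilon e=\iota_e1$. Since $\phi$ kills $\ul\Dg$, this gives $\alpha_k\sigma N=0$ and $\alpha_k(e)=0$.

By \eqref{eq:iotae} and \eqref{eq:hoch}, $\alpha_k\delta=-\phi\Li\iota_e^k\upsilon$. For $k=1$ this vanishes, as $D=\Li$ on $\mho_2$. For $k\ge2$ it equals
\[
-\phi\,q\,\iota_e^k\upsilon=-\phi\,\iota_e^k\pi-k\,\phi\,\iota_e^{k-1}\Li_e\upsilon.
\]
The first term evaluates $\phi$ on $\ul\Dg$ and the second on $\Dg$, so both vanish.

Finally, $\iota_e^k(\ul{\dot b}E_b)=k!\,\ul{\dot b}E_b(\ul eE_b)^k$. The formula follows from Lemma \ref{lm:der} at $\lambda=0$ and Lemma \ref{lm:connes}.
\end{proof}

\subsection{Absorbing Powers of $c$}
Let $\theta$ be a unital trace. Put $\bar\theta=\theta X^{-1}$, extended to $T(A)$ by $\bar\theta(1)=0$. Then $\bar\theta(E_b)=\Theta_\theta(b)$, and
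\begin{equation}\label{eq:thetabar}
\bar\theta\mu N=\theta\delta=0,\qquad\|\bar\theta\mu\Gamma\|_\rho\le\rho\,\|\theta\|_\rho.
\end{equation}
For the estimate, note that the length-preserving part of $\mu$ commutes with $\Gamma$, and that $\bar\theta\Gamma=0$.

Define $\omega_\theta=\bar\theta\mu\Gamma\upsilon^{-1}q$ on $\mho_2$, and extend it by zero to the other $\mho_k$. Up to sign conventions, this is the pre-homotopy inner product attached to $\theta$ in \cite[\S11.3]{GS}, where its closedness and unitality are established. We reprove these facts along with the chain-level identity we need.

\begin{lm}\label{lm:omega}
The functional $\omega_\theta$ is a unital trace on the algebra $V$, of degree $|\theta|+3$. It satisfies $\omega_\theta q=0$, $\omega_\theta\iota_e\upsilon=\theta$ and $\|\omega_\theta\|_\rho\le\rho\|\theta\|_\rho$.
\end{lm}

\begin{proof}
Let $y\in\mho_2$. Since $q^2=0$, we can write $qy=\upsilon(1-\tau)Y'$. By \eqref{eq:thetabar}, $\omega_\theta(y)=\bar\theta\mu Y'$ for every such $Y'$. By \eqref{eq:hoch}, $q\Li y=\upsilon(1-\tau)\mu Y'$, so $\omega_\theta\Li y=\bar\theta\mu^2Y'=0$. The identity $\omega_\theta q=0$ and the estimate are immediate.

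Take $y=\ul a\,l\,\ul{a'}\,l'$ with $l'$ of length $j$, and let $Y=a\,l\,a'l'$. Then
\begin{equation}\label{eq:qy}
qy=(-1)^{|al|+1}\upsilon(1-\tau^{j+1})Y,\qquad
\omega_\theta(y)=(-1)^{|al|+1}\sum_{i=0}^j\bar\theta\mu\tau^iY.
\end{equation}
By \eqref{eq:leib}, $\bar\theta\mu$ kills each word in which $e$ has a letter on both sides. If $y$ is degenerate, we may rotate it so that $e$ occurs in $l$, and then every term vanishes. So $\omega_\theta$ is unital.

If $a'=e$, only the term $\tau^jY=(-1)^{|l'|(|al|+1)}l'a\,l\,e$ contributes. Since $\bar\theta\mu(xe)=(-1)^{|x|+1}\bar\theta(x)$ and $\bar\theta$ is cyclic, the signs cancel and $\omega_\theta(y)=\bar\theta(a\,l\,l')$. On a word of length $k$, the operator $\iota_e\upsilon$ produces $k$ such forms $y$. Hence $\omega_\theta\iota_e\upsilon=\bar\theta X=\theta$.
\end{proof}

Since $V$ is again a unital algebra, we can define recursively, for all algebras at once,
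\[
\theta^{(0)}=\theta,\qquad\theta^{(k)}=(\omega_\theta)^{(k-1)}\,\iota_\mu\,\upsilon.
\]
These formulas commute with scalar extension. Call a bounded homogeneous $R$-linear map $\xi\colon A\to A$ a \textbf{symmetry} if its extension to words as a derivation graded-commutes with $\mu$. For example, $q$ is a symmetry of $V$.

\begin{prop}\label{prop:tower}
Let $\theta$ be a unital trace and $k\ge0$.
\begin{enumerate}
\item $\theta^{(k)}$ is a trace of degree $|\theta|+2k$, and $\|\theta^{(k)}\|_\rho\le\rho^k\|\theta\|_\rho$.
\item If $\xi$ is a symmetry with $\theta\xi=0$, then $\theta^{(k)}\xi=0$.
\item $\theta^{(k)}(xE_b)=c^k\,\theta(xE_b)$ for all $b\in MC(\A,c)$ and $x\in A$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $k$, over all algebras and ground algebras. The case $k=0$ is trivial. Let $\omega'=(\omega_\theta)^{(k-1)}$. By induction, $\omega'$ is a trace on $V$. By Lemma \ref{lm:omega} and part (2), $\omega'q=0$.

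(1) Since $\iota_\mu$ commutes with $\Li$, we have $\theta^{(k)}\delta=-\omega'\Li\iota_\mu\upsilon=0$. By \eqref{eq:qy} with $j=0$, the image of $\upsilon(1-\tau)$ lies in the closure of $q\mho_2$. Also $\omega'\iota_\mu q=\omega'(q\iota_\mu-\Li)=0$. Thus $\theta^{(k)}$ is cyclic. The degree and the estimate follow from Lemma \ref{lm:omega}, as $V$ has the same curvature as $A$.

(2) The map $L_\xi$ is a symmetry of $V$. By \eqref{eq:cartan} and the definitions, the action of $\xi$ commutes up to sign with $X$, $\mu$, $\Gamma$, $\upsilon$, $q$ and $\iota_\mu$. It therefore kills $\omega_\theta$, then $\omega'$ by induction, and then $\theta^{(k)}$.

(3) We have $\iota_\mu(\ul xE_b)=c\,\ul xE_b\,\ul eE_b$. Adjoin a variable $z$ of degree two and norm $\frac12$, with $z^2=0$. Since $\mu_1^b(e)=0$, the element $b+z\ul e$ is a weak bounding cochain of $V$ with the same constant $c$. Apply the induction hypothesis to $\ul x\,E_{b+z\ul e}$ and take the coefficient of $z$. This gives
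\[
\theta^{(k)}(xE_b)=c\,\omega'(\ul xE_b\,\ul eE_b)=c^k\,\omega_\theta(\ul xE_b\,\ul eE_b)=c^k\,\omega_\theta\iota_e\upsilon(xE_b).
\]
By Lemma \ref{lm:omega}, the last expression is $c^k\theta(xE_b)$.
\end{proof}

\subsection{The Case of a Split Unit}
The proof of Proposition \ref{prop:tower} does not give unital traces, because $\iota_\mu$ does not preserve degenerate forms. We therefore replace $\mu$ by the coderivation $\mu'=\mu+[X,\mu]$. Its components are $(2-k)\mu_k$, so they vanish whenever an input is $e$. This is the cocycle that appears in the $u$-connection on cyclic homology \cite{KKP}. Its relation to multiplication by $c$ was suggested to us by the work of Hugtenburg \cite{Hu}.

\begin{prop}\label{prop:split}
Suppose that the unit is split and that $\A$ has a weak bounding cochain. For each unital trace $\theta$ there is a unital trace $U\theta$ of degree $|\theta|+2$ such that $\|U\theta\|_\rho\le\rho\|\theta\|_\rho$ and, for all families,
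\[
\partial_t\Theta_{U\theta}(b)=c\,\partial_t\Theta_\theta(b).
\]
\end{prop}

\begin{proof}
The cyclic word $b^j$ has $j$ intervals of each length from $0$ to $j$. Hence, for $\Sigma_b=\sum_{j\ge1}b^j/j$,
\begin{equation}\label{eq:log}
\Li\pi\Sigma_b=\pi\bigl(\mu_\bullet(E_b)E_b-m\bigr),\qquad
\iota_{\mu'}\pi\Sigma_b=\upsilon\bigl(\mu'_\bullet(E_b)E_b-2m\bigr).
\end{equation}
Applying $\theta$ to the first identity at a weak bounding cochain gives $\theta(m)=0$.

Define a normalized cochain by $\zeta_0(a\,l)=\bar\theta(\eta(a)l)$, so that $\zeta_0\sigma=\bar\theta$. Let $\alpha=\zeta_0\delta$. Then $\alpha\sigma=-\bar\theta\mu+\zeta_0(1-\tau)$, so $\alpha\sigma N=0$. Also $\alpha(e)=-\theta(m)=0$. Put
\[
\zeta=\zeta_0-\alpha\sigma\Gamma=\zeta_0+\bar\theta\mu\Gamma-\zeta_0(1-\tau)\Gamma.
\]
By Lemma \ref{lm:connes}, $\zeta$ is normalized, $\zeta\sigma=\bar\theta$, and $\vartheta=\zeta\delta=\alpha^\natural$ is a unital trace. By \eqref{eq:thetabar}, $\|\zeta\|_\rho\le\rho\|\theta\|_\rho$. For a family, \eqref{eq:dxE} gives
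\begin{equation}\label{eq:S}
\partial_t\Theta_\vartheta(b)=\zeta(\dot c\,eE_b)=\dot c\,\Theta_\theta(b).
\end{equation}

Next let $J=\upsilon^{-1}\iota_{\mu'}\pi$, and define the cyclic cochain
\[
\vartheta'=\tfrac12(\zeta J+\vartheta X).
\]
It is reduced, since $\iota_{\mu'}$ preserves degenerate forms. As $[\mu,\mu']=0$, equations \eqref{eq:cartan} and \eqref{eq:hoch} give $J\delta=-\delta J$ and $\pi J=\Li_{\mu'}\pi=\pi(\delta+X\delta-\delta X)$. Therefore $\zeta J\delta=-\vartheta J=-\vartheta X\delta$, and $\vartheta'$ is a unital trace.

To compute its modulus, note that $\mu'_\bullet(E_b)=2ce-\mu_1^b(b)$ and that $\zeta$ vanishes on words of length one. By \eqref{eq:log} and \eqref{eq:dxE},
\[
\zeta J\Sigma_b=2c\,\Theta_\theta(b)-\zeta\bigl(\mu_1^b(b)E_b\bigr),\qquad
\vartheta X\Sigma_b=\zeta\delta(bE_b)=\zeta\bigl(\mu_1^b(b)E_b\bigr).
\]
Thus $\Theta_{\vartheta'}(b)=c\,\Theta_\theta(b)$. Set $U\theta=\vartheta'-\vartheta$. The formula for the derivative follows from \eqref{eq:S}. The estimate follows from that for $\zeta$, since precomposition with $\delta$, $X$ or $J$ does not increase $\|\cdot\|_\rho$.
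\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Part (1) is Proposition \ref{prop:series}. For part (2), take
\[
\theta=\sum_{k\ge1}\frac1{k!}\,\theta_k^{(k-1)}.
\]
Each term has degree $1-n$, and the $k$-th has $\rho$-norm at most $\rho^{k-1}$. So the sum is a trace. By Propositions \ref{prop:tower}(3) and \ref{prop:series},
\[
c\,\theta(\dot bE_b)=\sum_{k\ge1}\frac{c^k}{k!}\,\theta_k(\dot bE_b)=\partial_t\Omega(b).
\]

For part (3), if there are no families, take $\theta=\theta_1$. Otherwise, setting $t=0$ gives a weak bounding cochain of $\A$. By Proposition \ref{prop:split}, the sum $\theta=\sum_{k\ge1}U^{k-1}\theta_k/k!$ is a unital trace with the required property.

If $\phi$ has no higher components, then $\alpha_k=0$ for $k\ge2$. Moreover, $\alpha_1(a\,l)=\sum_{l=l'l''}\phi(\ul a\,l'\,\ul e\,l'')$ is the unital trace attached to $\phi$ in \cite[\S11.3]{GS}. So $\alpha_1\sigma=0$ and $\theta=\theta_1=\alpha_1$.
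\end{proof}

\begin{rem}
Parts (1) and (3) fail for arbitrary total inner products. In the example from the proof of Theorem \ref{thm:sharp}(1), take $k=2$ and $b=tx$ with $|t|=0$. Then $\partial_t\Omega(b)=-c^2r$. However, every unital trace satisfies $\theta(xE_b)=\theta\delta(yE_b)=0$, by \eqref{eq:dxE}.
\end{rem}

\end{document}
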